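\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}_0}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\x}{\varkappa}
\newcommand{\half}{\tfrac12}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\res}{\operatorname{res}}
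\newcommand{\Res}{\operatorname{Res}}
\newcommand{\pole}{\operatorname{pole}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}

\title[Truncated twisted Yangians: a short proof]{A short proof that truncated
twisted Yangians of type $\mathsf{AI}$ quantize symmetric quotients of the
affine grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bartlett, Prze\'zdziecki and Tappeiner constructed GKLO representations of
shifted twisted Yangians of type $\mathsf{AI}$. They showed that, in the
unshifted case, the resulting truncations quantize symmetric quotients of
affine grassmannian slices up to nilpotents. We give a short proof of their
theorem. One residue identity yields both the rank one relation and the Serre
relation for the difference operators. One normal form for Hermitian matrices
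yields both the equations of the slice and, with a one-parameter deformation,
its irreducibility. Symplectic leaves, Dirac reduction and Sklyanin minors are
not needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Yangians act by explicit difference operators, as Gerasimov, Kharchev, Lebedev
and Oblezin discovered in \cite{GKLO}. The images of shifted Yangians in these
representations quantize slices in the affine grassmannian \cite{KWWY,BFN}.
After Lu, Wang and Zhang found a current presentation of the twisted Yangian of
type $\mathsf{AI}$ \cite{LWZ}, a twisted version of this theory was developed
by Bartlett, Prze\'zdziecki and Tappeiner \cite{BPT} and, independently, by Lu,
Wang and Weekes \cite{LWW1,LWW2}. The purpose of this paper is to give a
simpler proof of the main theorem of \cite{BPT}.

\subsection*{Setup}
Let $G=\operatorname{SL}_n$ with $n\geq2$, and let $\GG$ be the kernel of
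$G[[z^{-1}]]\to G$. For a dominant coweight $\mu$, let $\Gr_\mu$ be the
$\GG$-orbit of $z^\mu$ in $G((z^{-1}))/G[z]$. For any matrix $g$ of Laurent
series put $\tau(g)=g(-z)^\tp$, and call $g$ \emph{Hermitian} if $\tau(g)=g$.
Let $K_0=\{g\in\GG\mid\tau(g)g=1\}$. The map $\Psi(g)=\tau(g)g$ identifies
$K_0\backslash\Gr_0$ with the scheme $X$ of Hermitian elements of $\GG$. For
dominant $\nu$, let $\mathcal S_0^{\leq\nu}\subset X$ be the reduced subscheme
of points lying in $G[z]z^\gamma G[z]$ for some dominant $\gamma\leq\nu$. We
write $\nu^*=-w_0\nu$.

\subsection*{Poisson geometry}
We need only two facts about these subschemes. Both are proved in
Section~\ref{sec-geom} by linear algebra. For $S\in X$, let $A_i(S)$ be the
leading principal $i\times i$ minor, and let $B_i(S)$ be the minor with rows
$1,\dots,i$ and columns $1,\dots,i-1,i+1$. A superscript $(r)$ denotes the
coefficient of $z^{-r}$.

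\begin{thm}\label{thmA}
Let $\lambda=\sum_i m_i\alpha_i$ be dominant and put
$Z=\mathcal S_0^{\leq2\lambda^*}$.
\begin{enumerate}
\item Let $I\subset\OO(X)$ be a Poisson ideal containing $A_i^{(r)}$ and
$B_i^{(r)}$ for all $i$ and all $r>2m_i$. Then $\OO(X)/I$ is finitely
generated, and $V(I)\subset Z$ as sets.
\item $Z$ is irreducible, of dimension at most $2\sum_i m_i$.
\end{enumerate}
\end{thm}

\subsection*{GKLO representations and quantization}
Let $\bY_\mu$ be the $\C[\hbar]$-form of the $\mu$-shifted twisted Yangian,
recalled in Section~\ref{sec-yang}. The following is
\cite[Theorem~1.2]{BPT}.

\begin{thm}\label{thmB}
For every dominant $\mu$ there is a Poisson isomorphism
\[
\bY_\mu/\hbar\bY_\mu\cong\OO(K_0\backslash\Gr_\mu).
\]
In addition:
\begin{enumerate}
\item For every dominant $\lambda\geq\mu$, the difference operators of
Theorem~\ref{thm-GKLO} define a representation of $\bY_\mu$, and hence a
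quotient $\bY_\mu^\lambda$.
\item For $\mu=0$, the isomorphism above descends to a Poisson surjection
\[
\bY_0^\lambda/\hbar\bY_0^\lambda\longrightarrow
\OO\bigl(\mathcal S_0^{\leq-w_0(2\lambda)}\bigr)
\]
whose kernel is the nilradical.
\end{enumerate}
\end{thm}

\subsection*{What is simplified}
In \cite{BPT}, part (1) is a case-by-case computation, in which the Serre
relation alone requires four families of vanishing monomials and a further
residual term. Here the two kinds of difference operators are treated as a
single family. Both relations with an inhomogeneous term then become instances
of Lemma~\ref{lem-res}.

For part (2), \cite{BPT} classifies the symplectic leaves, computes closures of
leaves, and proves the non-vanishing of certain minors on every leaf by an
induction along Hamiltonian flows. The link with the twisted Yangian passes
through Sklyanin minors. We replace all of this with the normal form of
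Lemma~\ref{lem-normal}, the $\SO_n$-symmetry of Poisson ideals, and a
deformation over the affine line. The first isomorphism is obtained for all
$\mu$ at once by looking at linear terms, without Dirac reduction.

No result of \cite{BPT} is used. Beyond standard facts on Poisson groups,
Schubert varieties and the Yangian of $\mathfrak{gl}_n$, we quote three
results: the current presentation of \cite{LWZ}, the spanning half of the PBW
theorem for shifted twisted Yangians, and the generation of special unitary
groups by transvections. The first two are also inputs to \cite{BPT}.

\begin{rem}[Earlier work]
The difference operators, the map $\Psi$, the use of brackets with functions of
degree one, and the idea of comparing $Z$ with the image of an ordinary slice
all come from \cite{BPT}. The plan of trapping the truncation between a Poisson
ideal and the classical GKLO map is that of \cite[\S4]{KWWY}. Partial fraction
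arguments of the kind in Lemma~\ref{lem-res} appear in \cite{GKLO},
\cite[Appendix~B]{BFN} and \cite{BPT}. The point here is that allowing a
rational test function brings the Serre relation within their scope.

Lu, Wang and Weekes construct GKLO representations in all quasi-split
$\mathsf{ADE}$ types, by a long direct verification \cite{LWW1}. In \cite{LWW2}
they identify the classical limits of the shifted algebras, and show that the
classical GKLO map cuts out a top-dimensional component of the fixed locus in a
slice. The comparison with the truncation is left there as a conjecture. For
quantum loop algebras, Appel, Li, Prze\'zdziecki and Vlaar \cite{ALPV} obtain
twisted GKLO representations from untwisted ones through a coaction, whose
relations they verify directly. Our argument uses neither a coaction nor the
untwisted GKLO theorem.
\end{rem}

\section{Notation}

\subsection{Coweights}
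Let $\I=\{1,\dots,n-1\}$, and let $(a_{ij})$ be the Cartan matrix of $G$. The
simple coroots are $\alpha_i$ and the simple roots are $\alpha_i^\vee$. For a
coweight $\mu$ put $\mu_i=\alpha_i^\vee(\mu)$, and put
$\mu_{ij}=\mu_i+\dots+\mu_{j-1}$ for $1\leq i<j\leq n$. Given dominant
$\lambda\geq\mu$, write $\lambda-\mu=\sum_i m_i\alpha_i$ and $m_0=m_n=0$. Thus
\begin{equation}\label{eq-m}
\mu_i=\lambda_i+m_{i-1}+m_{i+1}-2m_i .
\end{equation}

\subsection{Affine grassmannians}\label{sec-grass}
For a matrix $g$ over $\C((z))$, let $\pole(g)$ be the least $a\in\mathbb Z$
such that $z^ag$ has entries in $\C[[z]]$. Let $\Lambda^ig$ be the matrix of
$i\times i$ minors of $g$. Put $G^-=\GG\cap G[z^{-1}]$. We use two standard
facts; see \cite[\S\S2.1, 2.3]{Zhu}.
\begin{enumerate}
\item[(G1)] Multiplication $G^-\times G[[z]]\to G((z))$ is an open immersion.
\item[(G2)] Let $\lambda=\sum_i m_i\alpha_i$ be dominant, and put
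\[
\MM=\{g\in G((z))\mid\pole(\Lambda^ig)\leq m_i\text{ for all }i\in\I\}.
\]
Then $\MM/G[[z]]$ is the Schubert variety of $\lambda^*$. It is irreducible of
dimension $2\sum_i m_i$.
\end{enumerate}
In particular, $W=G^-\cap\MM$ is an irreducible variety of dimension
$2\sum_i m_i$. By the Smith normal form over $\C[z]$, the points of
$Z=\mathcal S_0^{\leq2\lambda^*}$ are
\begin{equation}\label{eq-Z}
Z=\{S\in X\cap G^-\mid\pole(\Lambda^iS)\leq2m_i\text{ for all }i\in\I\}.
\end{equation}

\subsection{Filtrations and residues}
An algebra filtration $F^\bullet$ is \emph{almost commutative} if
$[F^k,F^l]\subset F^{k+l-1}$. The associated graded algebra is then Poisson. A
series $\sum_r y_ru^{k-r}$ with $y_r\in F^r$ has a \emph{symbol}, obtained by
replacing each $y_r$ with its class in $F^r/F^{r-1}$. Shifting $u$ by a
constant does not change the symbol.

We write $[a,b]_+=ab+ba$, and $\res$ for the coefficient of $u^{-1}$. Rational
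functions of $u$ are expanded at infinity, so that $\res$ is the sum of their
finite residues.

\section{Symmetric quotients of the affine grassmannian}\label{sec-geom}

\subsection{Poisson structure}
The algebra $\OO(\GG)$ is graded by $\deg g_{ij}^{(r)}=r$. The standard Manin
triple gives it the bracket
\begin{equation}\label{eq-bracket}
(u-v)\{g_{ij}(u),g_{kl}(v)\}=g_{il}(u)g_{kj}(v)-g_{kj}(u)g_{il}(v);
\end{equation}
see \cite[\S2]{KWWY}. Let $\mm$ be the ideal of the identity element, and write
$\equiv$ for congruence modulo $\mm^2$. Then
\[
\{g_{ij}^{(r)},g_{kl}^{(s)}\}\equiv
\delta_{il}g_{kj}^{(r+s-1)}-\delta_{kj}g_{il}^{(r+s-1)} .
\]
The matrix $S=\tau(g)g$ satisfies
$S_{ij}^{(r)}\equiv g_{ij}^{(r)}+(-1)^rg_{ji}^{(r)}$. It follows that
\begin{equation}\label{eq-lin}
\{S_{j,j+1}^{(s)},S_{ij}^{(r)}\}\equiv S_{i,j+1}^{(r+s-1)}\qquad(i<j<n).
\end{equation}
The coefficient of $v^0$ in \eqref{eq-bracket} gives
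$\{g_{kl}^{(1)},g\}=[g,E_{lk}]$, where $E_{lk}$ is a matrix unit. Hence
\begin{equation}\label{eq-so}
\{S_{kl}^{(1)},S\}=[S,E_{lk}-E_{kl}].
\end{equation}

The stabilizer of $z^\mu\in\Gr_\mu$ is $\GG\cap z^\mu G[z]z^{-\mu}$. Under the
residue pairing, the annihilators in $\mathfrak{sl}_n[z]$ of the Lie algebras
of this stabilizer and of $K_0$ are
\[
\mathfrak{sl}_n[z]\cap z^\mu\mathfrak{sl}_n[z]z^{-\mu}
\qquad\text{and}\qquad\{\xi\mid\tau(\xi)=-\xi\}.
\]
Both are Lie subalgebras, so both groups are coisotropic. The invariant ring
$\OO(K_0\backslash\Gr_\mu)$ is therefore a Poisson subalgebra of $\OO(\GG)$.
This is the Poisson structure meant in Theorem~\ref{thmB}.

\subsection{Gauss coordinates}
The binomial series gives each $S\in X$ a square root in $X$. Writing
$g=(gS^{-1/2})S^{1/2}$ with $S=\Psi(g)$, we see that $\GG\cong K_0\times X$ and
that $\Psi$ identifies $K_0\backslash\GG$ with $X$. By uniqueness of the Gauss
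decomposition, each $S\in X$ is uniquely of the form
\[
S=\tau(e)\,d\,e,
\]
with $e\in\GG$ upper unitriangular and
$d=\operatorname{diag}(d_1,\dots,d_n)\in\GG$ even in $z$. Put
$H_i=d_{i+1}/d_i$ and $A_0=A_n=1$. Then
\begin{equation}\label{eq-AB}
A_i=d_1\cdots d_i,\qquad B_i=A_i\,e_{i,i+1},\qquad
H_i=A_{i-1}A_{i+1}/A_i^2 .
\end{equation}

For dominant $\mu$, let $\UU^\mu=\GG\cap z^{-\mu}G[z]z^\mu$. It consists of the
upper unitriangular elements of $\GG$ whose $(i,j)$ entry is a polynomial in
$z^{-1}$ of degree at most $\mu_{ij}$. Put
$\RR_\mu=\OO(K_0\backslash\GG/\UU^\mu)$, so that $\RR_0=\OO(X)$. Conjugation by
the antidiagonal permutation matrix preserves \eqref{eq-bracket} and $K_0$, and
takes $\UU^\mu$ to the stabilizer of $z^{\mu^*}$. Hence $\RR_\mu$ is a Poisson
subalgebra of $\OO(\GG)$, and
\begin{equation}\label{eq-R}
\RR_\mu\cong\OO(K_0\backslash\Gr_{\mu^*}).
\end{equation}

\begin{lem}\label{lem-coord}
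The algebra $\RR_\mu$ contains $H_i^{(2r)}$ for $r\geq1$ and $e_{i,i+1}^{(r)}$
for $r>\mu_i$. For $i<j$ and $r>\mu_{ij}$, let $y_{ij}^{(r)}\in\RR_\mu$ be
homogeneous of degree $r$ and congruent modulo $\mm^2$ to a non-zero multiple
of $S_{ij}^{(r)}$. Then the $H_i^{(2r)}$ and the $y_{ij}^{(r)}$ freely generate
$\RR_\mu$.
\end{lem}

\begin{proof}
In the coordinates $(d,e)$, the group $\UU^\mu$ acts by right multiplication on
$e$. Solving for the entries by induction on $j-i$, we can write $e=e'e''$
uniquely, with $e''\in\UU^\mu$ and with $e'$ upper unitriangular such that
$e'_{ij}\in z^{-\mu_{ij}-1}\C[[z^{-1}]]$ for $i<j$. So $\RR_\mu$ is freely
generated by the $H_i^{(2r)}$ and the $e_{ij}'^{(r)}$ with $r>\mu_{ij}$. For
such $r$ we have $e_{ij}'^{(r)}\equiv S_{ij}^{(r)}$, and
$e_{i,i+1}'^{(r)}=e_{i,i+1}^{(r)}$.

These generators are linearly independent modulo $\mm^2$. Therefore
$y_{ij}^{(r)}$ is a non-zero multiple of $e_{ij}'^{(r)}$ plus a polynomial in
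generators of lower degree. This is a triangular change of variables.
\end{proof}

\subsection{A normal form}
The next lemma is the classical Jordan splitting of Hermitian lattices
\cite{Jac}.

\begin{lem}\label{lem-normal}
Every Hermitian $S\in\GL_n(\C((z)))$ can be written as $\tau(p)Jp$, where
$p\in\GL_n(\C[[z]])$ and $J$ is block diagonal with blocks
\[
\bigl(z^{-a}\bigr)\quad(a\text{ even}),\qquad
z^{-a}\begin{pmatrix}0&1\\-1&0\end{pmatrix}\quad(a\text{ odd}),
\]
arranged so that $a$ weakly decreases.
\end{lem}

\begin{proof}
Let $a=\pole(S)$. The coefficient of $z^{-a}$ in $S$ is non-zero. It is
symmetric if $a$ is even and skew if $a$ is odd. After a constant congruence,
the upper left block of $S$, of size one or two respectively, is $J_1(1+y)$.
Here $J_1$ is a block as above and $y$ has entries in $z\C[[z]]$. Since this
block is Hermitian, $\tau(y)J_1=J_1y$. So it equals $\tau(q)J_1q$ with
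$q=(1+y)^{1/2}$.

As $\pole(S)=a$, the other entries in the rows and columns of this block can be
cleared by a congruence over $\C[[z]]$. The complementary block has pole order
at most $a$, and we conclude by induction.
\end{proof}

Let $\nu_1\geq\dots\geq\nu_n$ be the exponents $a$ in the successive rows of
$J$. Then
\begin{equation}\label{eq-ri}
r_i:=\pole(\Lambda^iS)=\pole(\Lambda^iJ)=\nu_1+\dots+\nu_i .
\end{equation}

\subsection{Equations}

\begin{proof}[Proof of Theorem~\ref{thmA}(1)]
We claim that, for every $c\in\GL_n(\C)$,
\begin{equation}\label{eq-claim}
A_i^{(r)}(c^\tp Sc),\ B_i^{(r)}(c^\tp Sc)\in I\qquad(i\in\I,\ r>2m_i).
\end{equation}
By \eqref{eq-so}, the ideal $I$ is stable under $\mathfrak{so}_n$, and hence
under the connected group $\SO_n$. So the claim holds for $c\in\SO_n$.
Multiplying $c$ on the right by an invertible upper triangular matrix replaces
the two functions in \eqref{eq-claim} by linear combinations of them. By
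Gram--Schmidt, the products obtained in this way are dense in $\GL_n(\C)$.
Since \eqref{eq-claim} is a closed condition on $c$, the claim follows.

Taking $i=1$ and letting $c$ run over the permutation matrices, we find that
$S_{kl}^{(r)}\in I$ for all $k,l$ and all $r>2m_1$. Thus $\OO(X)/I$ is finitely
generated, and every point $S\in V(I)$ lies in $G^-$.

Write such a point as $S=\tau(p)Jp$ and take $c=p(0)^{-1}$. Then
$c^\tp Sc=\tau(pc)J(pc)$, and $pc$ is the identity modulo $z$. Hence
$\Lambda^i(c^\tp Sc)$ and $\Lambda^iJ$ have the same coefficient of $z^{-r_i}$.
If row $i$ is the last row of a block of $J$, then $A_i(J)=z^{-r_i}$. Otherwise
$B_i(J)=z^{-r_i}$. In either case \eqref{eq-claim} forces $r_i\leq2m_i$, so
$S\in Z$.
\end{proof}

\subsection{Irreducibility}
We factor a point of $Z$ in two ways, once locally and once globally. The
global factorization is a special case of \cite{DS}; we include the short
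proof.

\begin{lem}\label{lem-factor}
Let $S\in Z$. Then $S=\tau(f)f=\tau(g)g$ for some $f\in\MM$ and some
$g\in G^-$.
\end{lem}

\begin{proof}
Write $S=\tau(p)Jp$. Define $\eta\in\mathbb Z^n$ by assigning the entry $a/2$
to each even block, and the entries $(a+1)/2$, $(a-1)/2$ to each odd block.
Then $J=\tau(z^{-\eta})Cz^{-\eta}$ for a constant invertible symmetric matrix
$C$. Choose $c$ with $C=c^\tp c$, and put $f=cz^{-\eta}p$. Then $\tau(f)f=S$.
Since $\det S=1$, the series $\epsilon=\det f$ is a unit of $\C[[z]]$ with
$\tau(\epsilon)\epsilon=1$. Dividing the first row of $f$ by $\epsilon$, we may
assume that $\det f=1$.

The number $\pole(\Lambda^if)$ is the sum of the $i$ largest entries of $\eta$.
To bound it, put $\ell=m_i-m_{i-1}$ and $t_+=\max(t,0)$. Since $\ell$ is an
integer, we have $2\sum_j(\eta_j-\ell)_+=\sum_j(\nu_j-2\ell)_+$, block by
block. By \eqref{eq-ri} and \eqref{eq-Z}, with $r_0=r_n=0$,
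\[
\sum_j(\nu_j-2\ell)_+=\max_{0\leq k\leq n}(r_k-2k\ell)
\leq2\max_{0\leq k\leq n}(m_k-k\ell)=2(m_i-i\ell).
\]
The last equality holds because $k\mapsto m_k$ is concave, $\lambda$ being
dominant. So any $i$ entries of $\eta$ have sum at most
$i\ell+\sum_j(\eta_j-\ell)_+\leq m_i$. Thus $f\in\MM$.

To find $g$, consider the unimodular Hermitian form
$\langle v,w\rangle=\tau(v)Sw$ on $\C[z^{-1}]^n$. Any such form of rank at
least two has a non-zero isotropic vector. Indeed, if $v$ has degree at most
$N$ in $z^{-1}$, then $\langle v,v\rangle$ is an even polynomial of degree at
most $2N+O(1)$. Its vanishing imposes $N+O(1)$ homogeneous equations on at
least $2N+2$ unknowns.

Take $v$ isotropic and primitive, and choose $w$ with $\langle v,w\rangle=1$.
The vectors $v$ and $w-\half\langle w,w\rangle v$ span a hyperbolic plane,
which splits off. A unimodular form of rank one is constant. By induction, the
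form has a constant Gram matrix in some basis, and hence has an orthonormal
basis. So $S=\tau(g)g$ with $g\in\GL_n(\C[z^{-1}])$. The matrix $g(\infty)$ is
orthogonal, so we may replace $g$ by $g(\infty)^{-1}g\in G^-$.
\end{proof}

We also use the following classical theorem \cite[Ch.~II, \S5]{Die},
\cite[Ch.~11]{Gro}. Over an infinite field with a non-trivial involution, the
special unitary group of a non-degenerate isotropic Hermitian space is
generated by unitary transvections. We apply it to the form $\tau(v)w$ on
$\C((z))^n$. Here the transvections are the matrices $1+a\,v\,\tau(v)$ with
$\tau(v)v=0$ and $a(-z)=-a(z)$.

\begin{proof}[Proof of Theorem~\ref{thmA}(2)]
We have $\Psi(W)\subset Z$, because $\Lambda^i$ is multiplicative. By
\S\ref{sec-grass}, it is enough to show that $\Psi(W)$ is dense in $Z$.

Let $S\in Z$, and let $f$ and $g$ be as in Lemma~\ref{lem-factor}. Then
$gf^{-1}$ is special unitary, so it is a product of transvections. Replacing
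$a$ by $sa$ in each factor gives a family $k(s)$ of special unitary matrices,
polynomial in $s\in\C$, with $k(0)=1$ and $k(1)f=g$. By (G1), for $s$ in a
Zariski neighbourhood of $1$ we can write
\[
k(s)f=g_s\,p_s,\qquad g_s\in G^-,\quad p_s\in G[[z]],
\]
where $g_s$ depends regularly on $s$ and $g_1=g$.

Since $k(0)=1$, (G1) also shows that for all but finitely many $s$ we have
$k(s)=k_-k_+$ with $k_-\in G^-$ and $k_+\in G[[z]]$. The automorphism
$h\mapsto\tau(h)^{-1}$ fixes $k(s)$ and preserves both subgroups. By uniqueness
of the factorization, $k_-$ is unitary. Moreover,
\[
k_-^{-1}g_s=k_+\,f\,p_s^{-1}\in G^-\cap\MM=W .
\]
Hence $\Psi(g_s)=\Psi(k_-^{-1}g_s)$ lies in $\Psi(W)$ for all but finitely many
$s$. So $S=\Psi(g_1)$ lies in the closure of $\Psi(W)$.
\end{proof}

\section{Shifted twisted Yangians}\label{sec-yang}

\subsection{Generators and relations}
We work at $\hbar=1$, and restore $\hbar$ by the Rees construction. The series
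called $h_i(u)$ below is $z_i(u)$ in \cite{BPT}. The algebra $Y_\mu$ is the
split iYangian with shift $2\mu$ in \cite[\S2.1]{LWW1}.

\begin{defi}
Let $\mu$ be dominant. The algebra $Y_\mu$ is generated by the coefficients of
\[
b_i(u)=\sum_{r\geq0}b_i^{(r)}u^{-r-1},\qquad
h_i(u)=u^{2\mu_i}\Bigl(1+\sum_{r\geq1}h_i^{(2r)}u^{-2r}\Bigr)\qquad(i\in\I).
\]
The $h_i^{(2r)}$ commute with each other, $[b_i^{(r)},b_j^{(s)}]=0$ if
$a_{ij}=0$, and
\begin{gather}
\bigl(u^2-\tfrac14a_{ij}^2\bigr)[h_i(u),b_j^{(s)}]-[h_i(u),b_j^{(s+2)}]
=a_{ij}[h_i(u),b_j^{(s+1)}]_+,\label{rel-hb}\\
\begin{aligned}
[b_i^{(r+1)},b_j^{(s)}]-[b_i^{(r)},b_j^{(s+1)}]
&-\half a_{ij}[b_i^{(r)},b_j^{(s)}]_+\\
&=-2\delta_{ij}(-1)^r\res u^{r+s+1}h_i(u).
\end{aligned}\label{rel-bb}
\end{gather}
Finally, if $a_{ij}=-1$, then
\begin{multline}\label{rel-serre}
\Sym_{r_1,r_2}\bigl[b_i^{(r_1)},[b_i^{(r_2)},b_j^{(s)}]\bigr]\\
=(-1)^{r_1}\res\frac{u^{r_1+r_2+1}}{u^2-\frac14}
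\Bigl([h_i(u),b_j^{(s+1)}]-[h_i(u),b_j^{(s)}]_+\Bigr),
\end{multline}
where $\Sym$ is the sum over the two orders of $r_1,r_2$.
\end{defi}

\subsection{Canonical filtration}
Put $b_{i,i+1}^{(r)}=b_i^{(r)}$, and
$b_{i,j+1}^{(r)}=[b_j^{(0)},b_{ij}^{(r)}]$ for $i<j<n$. The \emph{PBW
variables} are the $b_{ij}^{(r)}$, of degree $\mu_{ij}+r+1$, and the
$h_i^{(2r)}$, of degree $2r$. Ordered monomials in the PBW variables span
$Y_\mu$; see \cite[Theorem~3.2]{TT}, and also \cite[\S2.2]{LWW1}.

Let $F^kY_\mu$ be the span of the ordered monomials of degree at most $k$. This
is an algebra filtration, as the proof of Proposition~\ref{pro-limit} will
show again. The $\C[\hbar]$-form in Theorem~\ref{thmB} is
\[
\bY_\mu=\bigoplus_k\hbar^kF^kY_\mu\subset Y_\mu[\hbar],
\qquad\text{so that}\qquad\bY_\mu/\hbar\bY_\mu=\gr Y_\mu .
\]

\subsection{The map to the Yangian}\label{sec-rtt}
The Yangian $\mathsf Y$ of $\mathfrak{gl}_n$ is generated by the coefficients
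of a matrix $T(u)=(t_{ij}(u))$ with constant term $1$, subject to
\[
(u-v)[t_{ij}(u),t_{kl}(v)]=t_{kj}(u)t_{il}(v)-t_{kj}(v)t_{il}(u).
\]
The filtration given by $\deg t_{ij}^{(r)}=r$ is almost commutative, and
$\gr\mathsf Y$ is the polynomial ring on the symbols of the $t_{ij}^{(r)}$
\cite[\S1.4]{Mol}. Comparing with \eqref{eq-bracket}, we get a graded Poisson
homomorphism
\[
\pi\colon\gr\mathsf Y\to\OO(\GG),\qquad T(u)\mapsto g(u)^\tp .
\]

Let $T(u)T(-u)^\tp=\mathsf F(u)\mathsf D(u)\mathsf E(u)$ be the Gauss
decomposition into lower unitriangular, diagonal and upper unitriangular
factors. By \cite[Theorem~5.3]{LWZ}, there is a homomorphism
$Y_0\to\mathsf Y$ with
\[
b_i(u)\mapsto\mathsf F_{i+1,i}(u-\tfrac i2),\qquad
h_i(u)\mapsto\mathsf D_{ii}(u-\tfrac i2)^{-1}\mathsf D_{i+1,i+1}(u-\tfrac i2).
\]
It is clear from the relations that
$b_i^{(r)}\mapsto(\sqrt{-1})^{\mu_i}b_i^{(r+\mu_i)}$ and
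$h_i^{(2r)}\mapsto h_i^{(2r)}$ define a homomorphism $Y_\mu\to Y_0$. Let
$\iota\colon Y_\mu\to\mathsf Y$ be the composite.

\section{Twisted GKLO representations}

\subsection{Difference operators}
Fix dominant $\lambda\geq\mu$. Let $\C(\gamma)$ be the field of rational
functions in variables $\gamma_{i,k}$, for $i\in\I$ and $1\leq k\leq m_i$. Let
$D$ be the algebra generated by $\C(\gamma)$ and the commuting invertible shift
operators $\beta_{i,k}\colon\gamma_{i,k}\mapsto\gamma_{i,k}+1$. Choose
$r_{i,k}\in\C$ for $1\leq k\leq\lambda_i$, and put
\[
R_i(u)=\prod_{k=1}^{\lambda_i}(u^2-r_{i,k}^2),\qquad
P_i(u)=\prod_{k=1}^{m_i}\bigl(u^2-(\gamma_{i,k}+\half)^2\bigr),\qquad
P_0=P_n=1 .
\]

We index the operators by the roots of $P_i(u+\half)$. Write $\bar x=-x-1$, and
let
\[
\Gamma_i^+=\{\gamma_{i,k}\}_k,\qquad\Gamma_i^-=\{\bar\gamma_{i,k}\}_k,\qquad
\Gamma_i=\Gamma_i^+\sqcup\Gamma_i^- .
\]
Put $\partial_x=\beta_{i,k}^{-1}$ for $x=\gamma_{i,k}$, and
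$\partial_x=\beta_{i,k}$ for $x=\bar\gamma_{i,k}$. In both cases $\partial_x$
sends $x\mapsto x-1$ and $\bar x\mapsto-x$, and fixes the other variables.

For $x\in\Gamma_i^\pm$ define $\x_x=c_x\partial_x$, where
\begin{equation}\label{eq-kappa}
c_x=\frac{N_i^\pm(x)\prod_{y\in\Gamma_{i-1}^+}(x+y+\half)}
{(2x-1)\prod_{y\in\Gamma_i^\pm\setminus\{x\}}(x^2-y^2)},\qquad
N_i^+=P_{i+1},\quad N_i^-=(-1)^{m_{i-1}+1}R_i .
\end{equation}
For $x=\gamma_{i,k}$ and $x=\bar\gamma_{i,k}$, these are exactly the operators
$\x_{i,k}$ and $\x'_{i,k}$ of \cite[\S7]{BPT} at $\hbar=1$. Finally, put
\begin{equation}\label{eq-h}
\mathsf h_i(u)=\frac{R_i(u)P_{i-1}(u)P_{i+1}(u)}{P_i(u-\half)P_i(u+\half)}
=\frac{R_i(u)P_{i-1}(u)P_{i+1}(u)}{\prod_{x\in\Gamma_i}(u^2-x^2)} .
\end{equation}
This function is even in $u$, and its leading term is $u^{2\mu_i}$ by
\eqref{eq-m}.

\subsection{Auxiliary relations}

\begin{lem}\label{lem-aux}
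Let $x\in\Gamma_i$ and $y\in\Gamma_j$, and put $a=a_{ij}$. Then
\begin{align}
\bigl(u^2-(y+\tfrac a2)^2\bigr)\mathsf h_i(u)\x_y
&=\bigl(u^2-(y-\tfrac a2)^2\bigr)\x_y\mathsf h_i(u),\label{eq-hx}\\
(x-y-\tfrac a2)\x_x\x_y&=(x-y+\tfrac a2)\x_y\x_x
\qquad(y\neq x,\bar x),\label{eq-xx}\\
(2x-1)\x_x\x_{\bar x}&=-2x\Res_{u=x}\mathsf h_i(u).\label{eq-xbar}
\end{align}
\end{lem}

\begin{proof}
The part of $\mathsf h_i(u)$ that depends on $y$ is
$(u^2-y^2)^{-1}(u^2-(y+1)^2)^{-1}$ if $a=2$, and $u^2-(y+\half)^2$ if $a=-1$.
There is no such part if $a=0$. This gives \eqref{eq-hx}.

Relation \eqref{eq-xx} is symmetric in $x$ and $y$, and is clear if $a=0$. So
assume $j\in\{i,i+1\}$, and put $\delta=x-y$ and $\sigma=x+y$. Up to sign, the
factors of $c_x$ and $c_y$ that involve both $x$ and $y$ are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
&\text{in }c_x&\text{in }c_y\\ \hline
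j=i,\ \text{same half of }\Gamma_i&\delta^{-1}\sigma^{-1}&\delta^{-1}\sigma^{-1}\\
j=i,\ \text{opposite halves}&(\delta-1)^{-1}(\sigma+1)^{-1}&(\delta+1)^{-1}(\sigma+1)^{-1}\\
j=i+1,\ x\in\Gamma_i^+&(\delta-\half)(\sigma+\half)&\sigma+\half\\
j=i+1,\ x\in\Gamma_i^-&1&\delta+\half
\end{array}
\]
Both $\partial_x$ and $\partial_y$ send $\sigma$ to $\sigma-1$, so the factors
in $\sigma$ cancel from the ratio
$c_x\partial_x(c_y)/\bigl(c_y\partial_y(c_x)\bigr)$. They send $\delta$ to
$\delta-1$ and $\delta+1$ respectively. In each row the ratio is therefore
$(\delta+\frac a2)/(\delta-\frac a2)$, which is \eqref{eq-xx}.

Lastly, $\partial_x(c_{\bar x})$ is obtained from $c_{\bar x}$ by substituting
$-x$ for $\bar x$. Hence
\[
\x_x\x_{\bar x}=\frac{R_i(x)P_{i-1}(x)P_{i+1}(x)}
{(2x-1)(2x+1)\prod_{y\in\Gamma_i\setminus\{x,\bar x\}}(x^2-y^2)} .
\]
Since $x^2-\bar x^2=-(2x+1)$, comparison with \eqref{eq-h} gives
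\eqref{eq-xbar}.
\end{proof}

In a product $\x_x\x_y$ with $x,y\in\Gamma_i$, we write $y'=\partial_x(y)$.
Thus $\x_x\,y=y'\x_x$.

\begin{lem}\label{lem-res}
Let $\phi(p,q)$ be a symmetric rational function over $\C(\gamma)$ that is
regular at every point $(x,y')$. Suppose that $\phi(u,-u)\mathsf h_i(u)$ has no
finite poles outside $\pm\Gamma_i$. Then
\[
\sum_{x,y\in\Gamma_i}\phi(x,y')\,(x-y'-1)\,\x_x\x_y
=-\res u\,\phi(u,-u)\,\mathsf h_i(u).
\]
\end{lem}

\begin{proof}
If $y=x$, then $y'=x-1$ and the term vanishes. If $y\neq x,\bar x$, then $y'=y$
and the terms indexed by $(x,y)$ and $(y,x)$ cancel, by \eqref{eq-xx}. If
$y=\bar x$, then $y'=-x$, and by \eqref{eq-xbar} the term equals
$-2\Res_{u=x}u\,\phi(u,-u)\mathsf h_i(u)$. The function
$u\,\phi(u,-u)\mathsf h_i(u)$ is odd, so its residues at $x$ and $-x$ agree.
The sum is therefore minus the sum of all its finite residues.
\end{proof}

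\subsection{The twisted GKLO homomorphism}

\begin{thm}\label{thm-GKLO}
There is a homomorphism $\Phi\colon Y_\mu\to D$ with
\[
h_i(u)\mapsto\mathsf h_i(u),\qquad
b_i(u)\mapsto\sum_{x\in\Gamma_i}\frac1{u-x}\,\x_x .
\]
\end{thm}

\begin{proof}
The proposed image of $b_i^{(r)}$ is $\sum_x x^r\x_x$. The commutativity
relations are clear. Relation \eqref{rel-hb} follows from \eqref{eq-hx}, and
\eqref{rel-bb} for $i\neq j$ follows from \eqref{eq-xx}.

For $i=j$, the left side of \eqref{rel-bb} maps to the sum in
Lemma~\ref{lem-res} with $\phi=p^rq^s+p^sq^r$. It therefore maps to
$-\bigl((-1)^r+(-1)^s\bigr)\res u^{r+s+1}\mathsf h_i(u)$. This is the image of
the right side, because the residue vanishes when $r+s$ is odd.

It remains to check \eqref{rel-serre}. Its left side is
\[
\Sym_{r_1,r_2}\bigl(b_i^{(r_1)}b_i^{(r_2)}b_j^{(s)}
-2b_i^{(r_1)}b_j^{(s)}b_i^{(r_2)}+b_j^{(s)}b_i^{(r_1)}b_i^{(r_2)}\bigr).
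\]
Fix $v\in\Gamma_j$ and put $\rho(p)=1+(p-v-\half)^{-1}$. By \eqref{eq-xx}, we
have $\x_v\x_x=\rho(x)\x_x\x_v$ for $x\in\Gamma_i$. Hence, for
$x,y\in\Gamma_i$,
\begin{align*}
\x_x\x_y\x_v-2\x_x\x_v\x_y+\x_v\x_x\x_y
&=\bigl(1-2\rho(y')+\rho(x)\rho(y')\bigr)\x_x\x_y\x_v\\
&=-\frac{x-y'-1}{(x-v-\half)(y'-v-\half)}\,\x_x\x_y\x_v .
\end{align*}
We now apply Lemma~\ref{lem-res} with
\[
\phi(p,q)=\frac{p^{r_1}q^{r_2}+p^{r_2}q^{r_1}}{(p-v-\half)(q-v-\half)} .
\]
The lemma applies because the denominator $(v+\half)^2-u^2$ of $\phi(u,-u)$
divides the factor $P_j(u)$ of $\mathsf h_i(u)$. Using parity as before, we
find that the left side of \eqref{rel-serre} maps to
\begin{equation}\label{eq-serreimage}
-2(-1)^{r_1}\sum_{v\in\Gamma_j}v^s
\res\frac{u^{r_1+r_2+1}\,\mathsf h_i(u)}{u^2-(v+\half)^2}\;\x_v .
\end{equation}
On the other hand, \eqref{eq-hx} gives
\[
(v-1)\mathsf h_i(u)\x_v-(v+1)\x_v\mathsf h_i(u)
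=-\frac{2(u^2-\frac14)}{u^2-(v+\half)^2}\,\mathsf h_i(u)\x_v .
\]
So the right side of \eqref{rel-serre} also maps to \eqref{eq-serreimage}.
\end{proof}

The \emph{truncation} $\bY_\mu^\lambda$ is the image of $\bY_\mu$ in $D[\hbar]$
under the $\C[\hbar]$-linear extension of $\Phi$. This proves
Theorem~\ref{thmB}(1). By construction,
\begin{equation}\label{eq-trunc}
\bY_\mu^\lambda/\hbar\bY_\mu^\lambda=\gr Y_\mu/\gr(\ker\Phi).
\end{equation}

\begin{rem}
The $\hbar$-dependent formulae of \cite{BPT} for $b_i(u)$ and $z_i(u)$ are
recovered by rescaling each variable by the power of $\hbar$ given by its
degree. In particular, the roots of $R_i$ become $\pm\hbar r_{i,k}$. In
\cite{BPT} these roots are written without the factor $\hbar$. This makes no
difference to Theorem~\ref{thmB}(1), since the identities above are polynomial
in the $r_{i,k}$. In Theorem~\ref{thmB}(2) the factor has to be understood:
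roots that survive modulo $\hbar$ would deform the slice.
\end{rem}

\section{Geometric realizations}

\subsection{Quantization in the shifted setting}

\begin{pro}\label{pro-limit}
The filtration $F^\bullet Y_\mu$ is an almost commutative algebra filtration,
and $\pi\circ\gr\iota$ is a Poisson isomorphism $\gr Y_\mu\to\RR_\mu$. For
$\mu=0$, it sends the symbols of $b_i(u)$ and $h_i(u)$ to $e_{i,i+1}(u)$ and
$H_i(u)$.
\end{pro}

\begin{proof}
In this proof, ``symbol'' means the symbol in $\gr\mathsf Y$ followed by $\pi$.
The symbol of $T(u)T(-u)^\tp$ is
\[
g(u)^\tp g(-u)=S(u)^\tp=e(u)^\tp d(u)\,e(-u).
\]
So $\mathsf F(u)$ and $\mathsf D(u)$ have symbols $e(u)^\tp$ and $d(u)$. Hence
$\iota(h_i^{(2r)})$ has symbol $H_i^{(2r)}$, and $\iota(b_i^{(r)})$ has symbol
$(\sqrt{-1})^{\mu_i}e_{i,i+1}^{(\mu_i+r+1)}$. By Lemma~\ref{lem-coord}, these
lie in $\RR_\mu$.

It follows that $\iota(b_{ij}^{(r)})$ has degree at most $\mu_{ij}+r+1$. Its
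symbol in that degree is an iterated Poisson bracket of the preceding symbols,
so it also lies in $\RR_\mu$. We have $\{\mm,\mm^2\}\subset\mm^2$ and
$e_{i,i+1}^{(r)}\equiv S_{i,i+1}^{(r)}$. By \eqref{eq-lin}, this symbol is
therefore congruent to a non-zero multiple of $S_{ij}^{(\mu_{ij}+r+1)}$.

Lemma~\ref{lem-coord} now shows that the symbols of the ordered PBW monomials
form a basis of $\RR_\mu$. These monomials span $Y_\mu$. So if $y$ lies in
$F^kY_\mu$ but not in $F^{k-1}Y_\mu$, then $\iota(y)$ has degree exactly $k$
and has non-zero symbol. Thus $F^\bullet Y_\mu$ is the pullback of the
filtration on $\mathsf Y$, and all the assertions follow.
\end{proof}

By the definition of the PBW variables, $F^\bullet Y_\mu$ is then the
\emph{smallest} almost commutative algebra filtration in which $b_i^{(r)}$ and
$h_i^{(2r)}$ have degrees at most $\mu_i+r+1$ and $2r$. In particular, the
relabelling $i\mapsto n-i$ is a filtered isomorphism $Y_\mu\cong Y_{\mu^*}$.
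Together with \eqref{eq-R}, this gives
\[
\bY_\mu/\hbar\bY_\mu\cong\gr Y_{\mu^*}\cong\RR_{\mu^*}
\cong\OO(K_0\backslash\Gr_\mu),
\]
which is the first assertion of Theorem~\ref{thmB}. For $\mu=0$ no relabelling
is needed, and we use the isomorphism $\gr Y_0\cong\OO(X)$ of
Proposition~\ref{pro-limit} itself.

\subsection{Quantization of truncations}
Let $\mu=0$, and let $I=\gr(\ker\Phi)\subset\OO(X)$. This is a Poisson ideal.
By \eqref{eq-trunc}, Theorem~\ref{thmB}(2) is a consequence of the following.

\begin{thm}
The algebra $\OO(X)/I$ is finitely generated. The radical $\sqrt I$ is a
Poisson ideal, and it is the ideal $I_Z$ of $Z=\mathcal S_0^{\leq2\lambda^*}$.
\end{thm}

\begin{proof}
\emph{Step 1: $I_Z\subset\sqrt I$.} Following \cite{GKLO,KWWY}, we define
series $\sA_i(u)=u^{2m_i}+\sum_{r\geq1}\sA_i^{(r)}u^{2m_i-r}$, with
coefficients in the commutative algebra generated by the $h_j^{(2r)}$, by
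\begin{equation}\label{eq-A}
h_i(u)\,\sA_i(u-\half)\,\sA_i(u+\half)=R_i(u)\,\sA_{i-1}(u)\,\sA_{i+1}(u),
\qquad\sA_0=\sA_n=1 .
\end{equation}
The coefficient of $u^{4m_i-r}$ in \eqref{eq-A} expresses
$\sum_ja_{ij}\sA_j^{(r)}$ in terms of $h_i(u)$ and the earlier coefficients.
Since the Cartan matrix is invertible, there is a unique solution, and
$\sA_i^{(r)}\in F^rY_0$.

The same uniqueness holds for the symbol of \eqref{eq-A} and for its image
under $\Phi$. By \eqref{eq-AB}, the symbols of $\sA_i(u)$ and
$\sA_i(u+\half)b_i(u)$ are therefore $u^{2m_i}A_i(u)$ and $u^{2m_i}B_i(u)$. By
\eqref{eq-h}, their images under $\Phi$ are
\begin{equation}\label{eq-poly}
P_i(u)\qquad\text{and}\qquad
\sum_{x\in\Gamma_i}\Bigl(\prod_{y\in\Gamma_i\setminus\{x\}}(u-y)\Bigr)\x_x .
\end{equation}
Both images are polynomials in $u$. Hence $A_i^{(r)},B_i^{(r)}\in I$ for
$r>2m_i$. By Theorem~\ref{thmA}(1) and the Nullstellensatz, $\OO(X)/I$ is
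finitely generated and $I_Z\subset\sqrt I$.

\emph{Step 2: $\sqrt I\subset I_Z$.} Filter $\C(\gamma)$ by total degree. By
\eqref{eq-kappa} and \eqref{eq-m}, we have $\deg c_x+\deg c_{\bar x}=2$. So we
can assign degrees to the $\beta_{i,k}$ in such a way that every $\x_x$ has
degree $1$. The resulting filtration on $D$ is almost commutative, and $\gr D$
is a domain with fraction field $\C(\gamma,\beta)$. By the minimality of
$F^\bullet Y_0$, the map $\Phi$ is filtered. The kernel $\mathfrak p$ of
$\gr\Phi$ is a prime Poisson ideal containing $I$. Thus
\[
I_Z\subset\sqrt I\subset\mathfrak p .
\]

Let $L\subset\C(\gamma,\beta)$ be the fraction field of $\OO(X)/\mathfrak p$.
It contains the coefficients of the symbols of both polynomials in
\eqref{eq-poly}. The first symbol is $\prod_k(u^2-\gamma_{i,k}^2)$, so each
$\gamma_{i,k}$ is algebraic over $L$. The value of the second symbol at
$u=\gamma_{i,k}$ is a non-zero element of $\C(\gamma)$ times
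$\beta_{i,k}^{-1}$. So each $\beta_{i,k}$ is algebraic over $L$ too.

Hence $V(\mathfrak p)$ is a closed subvariety of $Z$ of dimension
$2\sum_i m_i$. By Theorem~\ref{thmA}(2), it is all of $Z$. Therefore
$I_Z=\sqrt I=\mathfrak p$.
\end{proof}

\end{document}
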